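\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\size}{\mathcal{S}}

\begin{document}

\begin{center}
\Large\bf The Exact Cost of a Balance Test in Sensitivity Analysis for Matched Observational Studies
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Rosenbaum-type sensitivity analysis can be sharpened by discarding the treatment assignment probabilities that a balance test rejects. Heng, Shen and Wang proved that the resulting worst-case $p$-value $p_\Delta$ is valid once the level $\alpha'$ of the balance test is added to it. We show that their theorem remains true with this penalty deleted, and we find the best possible calibration. Under their assumptions, for every sensitivity parameter $\Gamma>1$, the largest asymptotic null probability of $\{p_\Delta\le u\}$ is exactly $1-(1-u/2)(1-\alpha'/2)$. This yields a valid $p$-value that is less than half of theirs and cannot be reduced by recalibration. With any number of balance scores the penalty can again be deleted, and we determine the worst-case size up to terms of second order in the levels. With one score and the customary choice $\alpha'=\alpha/2$, the unpenalized level-$\alpha$ test is valid uniformly over $\Gamma\ge1$, and this choice is nearly the largest that permits uniformity. No new computation is needed. The proofs rest on a one-sided form of \v{S}id\'ak's inequality for cones.
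\end{abstract}

\noindent{\it Keywords:} Berger--Boos correction; Correlation inequality; Matching; Overt bias; Rosenbaum bounds.

\section{Introduction}

Matching seldom removes all confounding from an observational study. The sensitivity analysis of \citet{r87,r02} allows treatment assignment probabilities within a matched set to differ by a factor $\Gamma$ and reports the largest $p$-value that such probabilities can produce. The data may, however, contradict the probabilities that attain this maximum. \citet{r92,r23} used an unaffected outcome to exclude them. \citet{hsw} showed that the imbalance left in the measured confounders can serve the same purpose. They maximize the $p$-value only over probabilities that pass a balance test of level $\alpha'$, obtaining a quantity $p_\Delta$, and their main theorem states that $p_\Delta+\alpha'$ is asymptotically valid.

The added $\alpha'$ is the correction of \citet{bb}, which also appears in \citet{r23} and \citet{fh}. It is expensive: under the suggested choice $\alpha'=\alpha/2$, it uses half of the significance level. The penalized procedure is guaranteed to improve on the conventional analysis only if the latter is charged the same penalty. \citet{r23} and \citet{hsw} both discuss omitting the penalty, but on the ground that the balance test is exploratory, without a guarantee on the Type-I error.

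In this work, we determine how much penalty is needed, using the same statistic and the same assumptions. (i) \textbf{Exact Calibration:} For one balance score, which is the setting of the main theorem of \citet{hsw}, we find the exact worst-case asymptotic size at every level and every $\Gamma\ge1$ (Theorem~\ref{thm:one}). Their $p$-value can be more than halved when $\Gamma>1$. (ii) \textbf{No Penalty:} For any number of scores and any fixed $\Gamma\ge1$, the unpenalized $p_\Delta$ is valid at level $\alpha$ whenever $\alpha'\le\alpha$, which covers the whole range they allow (Theorem~\ref{thm:many}). (iii) \textbf{Uniform Validity:} For one score and $\alpha'\le\alpha/2$, this stays true when $\Gamma$ approaches one at any rate as the sample grows. It fails when $\alpha'>\alpha/(2-\alpha)$ (Theorem~\ref{thm:unif}).

Two earlier ideas are close to ours. \citet{im} observed that a two-sided procedure for a scalar parameter with a wide identified interval may use a one-sided critical value, and that this is not uniformly valid as the interval shrinks. \citet{mc} showed that Bonferroni-type corrections for nuisance parameters can be reduced by computing their worst-case size. Our new point is that the one-sided gain is available for the outcome test and all the balance tests \emph{at once}, although they depend on the same unknown probabilities and the relevant sides are not known in advance. Joint optimization over several statistics was developed for multiple outcomes by \citet{fs} and \citet{cof}; see \citet{fhz} for a recent extension. Those methods use Bonferroni, chi-squared or chi-bar-squared critical values and do not determine the size of the restricted analysis considered here.

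\section{Review}

\subsection{Matched Sets and the Rosenbaum Bounds}

There are $I$ matched sets. Set $i$ has $n_i\ge2$ units and contains either exactly one treated unit or, failing that, exactly one control. Let $J_i$ be the index of that unit, and put $\epsilon_i=1$ in the first case and $\epsilon_i=-1$ in the second. All probabilities are conditional on the matched sets, the confounders and the potential outcomes. Write $p_{ij}=\pr(J_i=j)$ and $\bp=(p_{ij})$. The Rosenbaum bounds assert that $\bp$ belongs to
\[
\Lambda_\Gamma=\Big\{\bp':\ p'_{ij}>0,\ \sum_jp'_{ij}=1,\ p'_{ij}\le\Gamma p'_{il}\ \text{ for all } i,j,l\Big\}.
\]
Let $Z_{ij}$ be the treatment indicator. We consider the sum statistics $S_k=\sum_{i,j}Z_{ij}s_{ijk}$ for $k=0,\dots,K$, with $K\ge1$ fixed. Here $S_0$ is the outcome statistic and $S_1,\dots,S_K$ are balance statistics. Throughout, Fisher's sharp null hypothesis holds and all scores $s_{ijk}$ are fixed, so $S_k$ equals a constant plus $\sum_i\epsilon_is_{iJ_ik}$. For a candidate $\bp'$, define the deviate
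\[
D_k(\bp')=\{S_k-E_{\bp'}(S_k)\}/\sd_{\bp'}(S_k).
\]
Let $\xi_{ij}\in\R^{K+1}$ have coordinates $\xi_{ijk}=\epsilon_i(s_{ijk}-\sum_lp_{il}s_{ilk})/\sd_{\bp}(S_k)$.

\begin{assumption}[Independence]\label{as:ind}
The indices $J_1,\dots,J_I$ are independent.
\end{assumption}

\begin{assumption}[Lindeberg Condition]\label{as:lin}
For each $k$, $\sd_{\bp}(S_k)>0$, and for every $\eta>0$ we have $\sum_{i,j}p_{ij}\xi_{ijk}^2\mathbf{1}\{|\xi_{ijk}|>\eta\}\to0$ as $I\to\infty$.
\end{assumption}

These follow from Assumptions 1--3 of \citet{hsw}. The set sizes, the scores and $\bp$ may depend on $I$, and the scores may be collinear. We call a sequence of studies \emph{admissible} if it satisfies both assumptions and $\bp\in\Lambda_\Gamma$.

\subsection{The Sensitivity Analysis Restricted by Balance Tests}

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and let $\bPhi=1-\Phi$. Fix levels $\alpha_1,\dots,\alpha_K\in(0,1)$ with sum $\alpha'$, and put $a_k=\Phi^{-1}(1-\alpha_k/2)$. Define
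\[
\Delta=\{\bp':|D_k(\bp')|\le a_k,\ k=1,\dots,K\},\qquad
p_\Delta=\max_{\bp'\in\Lambda_\Gamma\cap\Delta}2\bPhi\{|D_0(\bp')|\}.
\]
As in the validity proof of \citet{hsw}, no rejection is made if $\Lambda_\Gamma\cap\Delta$ is empty; we then set $p_\Delta=1$. Their Algorithm~1 computes $p_\Delta$ by iterative convex programming, and they report $p^*=p_\Delta+\alpha'$.

The quantity of interest is the worst-case asymptotic size
\[
\size_\Gamma(u)=\sup\ \limsup_{I\to\infty}\ \pr(p_\Delta\le u),\qquad 0<u<1,
\]
where the supremum is over admissible sequences. Theorem~1 of \citet{hsw} for $K=1$, and their Appendix~D for $K\ge2$, state that $\size_\Gamma(u)\le u+\alpha'$.

\section{Sharp Calibration of the Restricted Sensitivity Analysis}

The Berger--Boos argument treats a sample as lost whenever the true $\bp$ fails one of the tests. In many such samples a nearby $\bp'\in\Lambda_\Gamma$ passes all of them, and no rejection occurs. We account for these samples in three steps. All proofs are in Appendix~A.

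Put $\alpha_0=u$ and $a_0=\Phi^{-1}(1-u/2)$, and let
\[
A_I=\{\text{some }\bp'\in\Lambda_\Gamma\text{ has }|D_k(\bp')|<a_k\text{ for all }k=0,\dots,K\}.
\]
On $A_I$ we have $p_\Delta>u$. For $b=(b_0,\dots,b_K)$ with positive entries, write $B(b)=\prod_k[-b_k,b_k]$.

\medskip
\textit{\textbf{Step 1: Relating the available shifts of the mean to the covariance.}} When $\Gamma>1$, the weight of each unit can be moved in at least one direction without leaving $\Lambda_\Gamma$. Such a move shifts the mean of $(S_0,\dots,S_K)$ along $\pm\xi_{ij}$, and the same vectors make up the covariance matrix. This leads to the following structure.

\begin{lemma}\label{lem:cone}
Consider an admissible sequence in which $\Gamma=\Gamma_I$ may vary, with $\liminf\Gamma_I>1$. Every subsequence has a further subsequence for which there are $v_1,\dots,v_n\in\R^{K+1}$ with the following properties. The matrix $\Sigma=\sum_rv_rv_r^T$ has unit diagonal, and whenever $0<b_k<a_k$ for all $k$,
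\[
\liminf\pr(A_I)\ge\pr\{G\in C+B(b)\},
\]
where $G\sim N(0,\Sigma)$ and $C=\{\sum_rt_rv_r:t_r\ge0\}$.
\end{lemma}

\textit{\textbf{Step 2: Bounding the Gaussian probability.}} The inequality of \citet{sidak} states that a centered Gaussian vector with unit variances satisfies $\pr\{G\in B(b)\}\ge\prod_k\{2\Phi(b_k)-1\}$. Adding the cone $C$ improves it as follows.

\begin{lemma}\label{lem:gauss}
Let $v_1,\dots,v_n\in\R^{K+1}$ be any vectors such that $\Sigma=\sum_rv_rv_r^T$ has unit diagonal, and define $G$ and $C$ as in Lemma~\ref{lem:cone}.
\begin{itemize}
\item[(a)] If $K=1$, then $\pr\{G\in C+B(b)\}\ge\Phi(b_0)\Phi(b_1)$.
\item[(b)] For every $K$, $\pr\{G\in C+B(b)\}\ge\prod_{k=0}^K\{2\Phi(b_k)-1\}^{1/2}$.
\end{itemize}
\end{lemma}

Equality holds in (a) when $v_1,v_2$ are the coordinate vectors.

\medskip
\textit{\textbf{Step 3: Calibrating the reported $p$-value.}} The two lemmas give upper bounds on the size, and a pair-matched design gives lower bounds.

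\begin{theorem}\label{thm:one}
Let $K=1$ and $u,\alpha'\in(0,1)$. Then
\[
\size_\Gamma(u)=1-(1-u/2)(1-\alpha'/2)\quad\text{for every }\Gamma>1,
\qquad \size_1(u)=u(1-\alpha').
\]
In particular:
\begin{itemize}
\item[(i)] Let $\Gamma>1$, and define
\[
p^\dagger=\frac{p_\Delta+\alpha'}{2}-\frac{\alpha'p_\Delta}{4}\quad\text{if }p_\Delta<1,\qquad p^\dagger=1\quad\text{otherwise}.
\]
For $\alpha\le1/2$, every admissible sequence satisfies $\limsup\pr(p^\dagger\le\alpha)\le\alpha$. For $\alpha'/2<\alpha\le1/2$ the worst-case size equals $\alpha$, so no larger cutoff for $p_\Delta$ is valid.
\item[(ii)] The unpenalized test $p_\Delta\le\alpha$ has asymptotic level $\alpha$ for every fixed $\Gamma\ge1$ if and only if $\alpha'\le2\alpha/(2-\alpha)$.
\end{itemize}
\end{theorem}

Thus $p^\dagger<p^*/2$ whenever $p_\Delta<1$. The next theorem covers several balance scores.

\begin{theorem}\label{thm:many}
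For every $K\ge1$ and $\Gamma>1$, with $\alpha_0=u$,
\begin{equation}\label{eq:many}
1-\prod_{k=0}^K(1-\alpha_k/2)\ \le\ \size_\Gamma(u)\ \le\ 1-\prod_{k=0}^K(1-\alpha_k)^{1/2}.
\end{equation}
The two bounds differ by at most $\sum_{k=0}^K\alpha_k^2/\{8(1-\alpha_k)^{1/2}\}$. Consequently,
\[
1-\Big\{(1-p_\Delta)\prod_{k=1}^K(1-\alpha_k)\Big\}^{1/2}
\]
is an asymptotically valid $p$-value for $\Gamma>1$. If $\alpha'\le\alpha$, the test $p_\Delta\le\alpha$ has asymptotic level $\alpha$ for every fixed $\Gamma\ge1$.
\end{theorem}

The size in Theorem~\ref{thm:one} is discontinuous at $\Gamma=1$, so the fixed-$\Gamma$ approximation should not be trusted when $\Gamma-1$ is small relative to the sampling error. To obtain a guarantee without this caveat, define $\size_{\rm unif}(u)$ like $\size_\Gamma(u)$, but take the supremum also over all sequences $\Gamma_I\ge1$.

\begin{theorem}\label{thm:unif}
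Let $K=1$ and $0<\alpha'\le u<1$. Then
\[
\max\{u,\ u/2+\alpha'-u\alpha'/2\}\ \le\ \size_{\rm unif}(u)\ \le\ \max\{u,\ u/2+\alpha'\}.
\]
In particular, the test $p_\Delta\le\alpha$ has uniform asymptotic size exactly $\alpha$ if $\alpha'\le\alpha/2$. It is not uniformly valid if $\alpha/(2-\alpha)<\alpha'\le\alpha$.
\end{theorem}

\begin{remark}[Comparison with the Conventional Analysis]
If $\Lambda_\Gamma\cap\Delta$ is nonempty, $p_\Delta$ is at most the conventional two-sided worst-case $p$-value. Hence, at every $\Gamma$ that the balance tests do not refute, the valid test $p_\Delta\le\alpha$ rejects whenever the ordinary \emph{unpenalized} two-sided analysis does. For fixed $\Gamma>1$, the conventional $p$-value can itself be halved by the reasoning of \citet{im}. Relative to that benchmark the balance test has a remaining cost, and Theorem~\ref{thm:one} shows that its worst-case value is exactly $(\alpha'/2)(1-u/2)$.
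\end{remark}

\begin{remark}[Empty Feasible Sets]
For $\Gamma>1$, the upper bounds in Theorems~\ref{thm:one} and~\ref{thm:many} are bounds on the probability that $A_I$ fails. They therefore hold whatever is done when $\Lambda_\Gamma\cap\Delta$ is empty, including raising $\Gamma$ as in Algorithm~1 of \citet{hsw}. Theorem~\ref{thm:unif} and the case $\Gamma=1$ do use the convention $p_\Delta=1$.
\end{remark}

\section{Numerical Consequences}

Table~\ref{tab:cut} evaluates the formulas at the default levels; no simulation is involved. At these levels and fixed $\Gamma>1$, the nominal $0.05$ test of \citet{hsw} with one score has worst-case size $1-0.9875^2\approx0.0248$. For several scores, the lower bound in \eqref{eq:many} shows that no cutoff above $0.0762$ is valid, so the last row is within $0.002$ of optimal for every $K$.

\begin{table}[ht]
\centering\small
\caption{Rejection rules at $\alpha=0.05$ and $\alpha'=0.025$, with $\alpha_k=\alpha'/K$.}\label{tab:cut}
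\begin{tabular}{llcc}
\toprule
Calibration & Setting & Cutoff for $p_\Delta$ & Cutoff for the deviate\\
\midrule
\citet{hsw} & any $K$ & $0.0250$ & $2.241$\\
Theorem~\ref{thm:unif} & $K=1$, uniform in $\Gamma\ge1$ & $0.0500$ & $1.960$\\
Theorem~\ref{thm:one} & $K=1$, fixed $\Gamma>1$ & $0.0759$ & $1.775$\\
Theorem~\ref{thm:many} & any $K$, fixed $\Gamma>1$ & $0.0743$ & $1.785$\\
\bottomrule
\end{tabular}
\end{table}

All the rules use the same optimization, and each new rule rejects whenever the original one does. Their power is therefore at least as large under every alternative and at every sample size.

\section{Extensions and Open Problems}

\subsection{Other Designs and Scores}

The upper bounds use only that the $J_i$ are independent categorical variables whose probabilities have bounded ratios, and that each statistic is a sum of fixed functions of the $J_i$. They therefore apply to the stratified model in Section~6.1 of \citet{hsw}, with $J_i$ indexing the assignments in stratum $i$. They also apply when the balance scores are computed from unaffected outcomes, as in \citet{r23}. Like the original theorem, they are asymptotic, and they do not condition on a preliminary screening of the matched sample.

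\subsection{The Remaining Gaps}

For $K\ge2$ we have not found the exact size. We conjecture that the lower bound in \eqref{eq:many} is the true value. This would follow if Lemma~\ref{lem:gauss}(a) held in all dimensions, with right-hand side $\prod_k\Phi(b_k)$. Any improvement must use the individual levels: the two sides of \eqref{eq:many} meet when $\prod_k(1-\alpha_k)$ is held fixed and $\max_k\alpha_k\to0$. We also leave open uniformity in $\Gamma$ for $K\ge2$, and the gap of at most $u\alpha'/2$ in Theorem~\ref{thm:unif} when $\alpha'>u/2$.

\section*{Appendix A: Proofs}

Put $m=K+1$ and
\[
X=\sum_i\xi_{iJ_i},\qquad \mu(\bp')=\sum_{i,j}p'_{ij}\xi_{ij},\qquad \tau_k(\bp')=\sd_{\bp'}(S_k)/\sd_{\bp}(S_k).
\]
Then $\sum_jp_{ij}\xi_{ij}=0$ for each $i$, and
\begin{equation}\label{eq:dev}
D_k(\bp')=\{X_k-\mu_k(\bp')\}/\tau_k(\bp').
\end{equation}
A variance is a minimum of mean squared deviations. Applying this in each matched set gives
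\begin{equation}\label{eq:var}
p'_{ij}\ge\lambda p_{ij}\ \text{ for all } i,j\quad\Longrightarrow\quad\tau_k^2(\bp')\ge\lambda .
\end{equation}
Since $|\xi|^2\mathbf1\{|\xi|>\eta\}\le m\sum_k\xi_k^2\mathbf1\{|\xi_k|>\eta/\sqrt m\}$, Assumption~\ref{as:lin} implies the Lindeberg condition for the vectors $\xi_{iJ_i}$. Hence $X$ converges in law to $N(0,\Sigma)$ along any subsequence on which its covariance matrix converges to $\Sigma$.

\subsection*{A.1: Proof of Lemma~\ref{lem:cone}}

\emph{Feasible perturbations.} Let $w_{ij}=p_{ij}/\min_lp_{il}\in[1,\Gamma]$. Put $\sigma_{ij}=1$ if $w_{ij}\le\sqrt\Gamma$ and $\sigma_{ij}=-1$ otherwise. Given numbers $0\le t_{ij}\le\bar t<1/2$, define
\[
h_{ij}=\sigma_{ij}t_{ij},\qquad \bar h_i=\sum_jp_{ij}h_{ij},\qquad p'_{ij}=p_{ij}(1+h_{ij}-\bar h_i).
\]
Within set $i$, the $p'_{ij}$ sum to one and are proportional to $w_{ij}\{1+h_{ij}/(1-\bar h_i)\}$. These weights lie in $[1,\Gamma]$ provided that $\bar t/(1-\bar t)\le1-\Gamma^{-1/2}$, because $1-\Gamma^{-1/2}\le\Gamma^{1/2}-1$. In that case $\bp'\in\Lambda_\Gamma$, and by \eqref{eq:var},
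\begin{equation}\label{eq:pert}
\mu(\bp')=\sum_{i,j}p_{ij}t_{ij}\sigma_{ij}\xi_{ij},\qquad\tau_k^2(\bp')\ge1-2\bar t .
\end{equation}

\emph{The limiting cone.} Choose $\eta_I\to0$ so slowly that $\sum p_{ij}|\xi_{ij}|^2\mathbf1\{|\xi_{ij}|>\eta_I\}\to0$. Call $(i,j)$ \emph{small} if $0<|\xi_{ij}|\le\eta_I$, and then put $\theta_{ij}=\sigma_{ij}\xi_{ij}/|\xi_{ij}|$. Let $\nu_I$ be the measure on the unit sphere that places mass $p_{ij}|\xi_{ij}|^2$ at $\theta_{ij}$ for each small $(i,j)$. Its total mass tends to $m$, so along a further subsequence it converges weakly to a measure $\nu$. The covariance matrix of $X$ then converges to $\Sigma=\int\theta\theta^Td\nu$, which has unit diagonal. The support of $\nu$ is compact, so Carath\'eodory's theorem gives $\Sigma=\sum_{r=1}^nv_rv_r^T$, where each $v_r$ is a positive multiple of a point $\theta_r$ of the support.

\emph{Reaching points of the cone.} Fix $c=\sum_r\lambda_r\theta_r\in C$ with $\lambda_r\ge0$, and fix $\delta>0$. Let $N_r$ be the open ball about $\theta_r$ of radius $\delta/(1+\sum_l\lambda_l)$. Then $\liminf\nu_I(N_r)\ge\nu(N_r)>0$. Put
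\[
t_{ij}=\sum_r\lambda_r|\xi_{ij}|\,\mathbf1\{\theta_{ij}\in N_r\}/\nu_I(N_r)
\]
for small $(i,j)$, and $t_{ij}=0$ otherwise. We have $\max t_{ij}=O(\eta_I)\to0$. As $\liminf\Gamma_I>1$, the resulting $\bp'$ belongs to $\Lambda_\Gamma$ for large $I$. By \eqref{eq:pert}, $\mu(\bp')$ is the sum over $r$ of $\lambda_r$ times the $\nu_I$-average of $\theta$ over $N_r$. Hence $|\mu(\bp')-c|\le\delta$, and $\liminf\tau_k(\bp')\ge1$.

\emph{Passing to the limit.} Choose $b'$ and $\delta$ with $b_k<b'_k<a_k-\delta$ for all $k$. Let $c^1,c^2,\dots$ be dense in $C$, and let $O_L=\bigcup_{l\le L}\{c^l+\operatorname{int}B(b')\}$. For fixed $L$ and large $I$, the previous paragraph and \eqref{eq:dev} show that $X\in O_L$ implies $A_I$. Since $O_L$ is open, $\liminf\pr(A_I)\ge\pr(G\in O_L)$. As $L\to\infty$, the sets $O_L$ increase to $C+\operatorname{int}B(b')$, which contains $C+B(b)$. \qed

\subsection*{A.2: Proof of Lemma~\ref{lem:gauss}}

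\emph{Part (b).} Write $G=\sum_rg_rv_r$ with $g\sim N(0,\mathbf I_n)$, and let
\[
H=\Big\{g:\sum_rg_rv_r\in C+B(b)\Big\}.
\]
The set $H$ is increasing in each coordinate, so $-H$ is decreasing, and the two have equal probability. Both contain $\{G\in B(b)\}$ because the box is symmetric. The inequality of \citet{harris} states that an increasing and a decreasing event are nonpositively correlated under a product measure on $\R^n$. Thus
\[
\pr(H)^2=\pr(H)\,\pr(-H)\ge\pr\{H\cap(-H)\}\ge\pr\{G\in B(b)\},
\]
and \v{S}id\'ak's inequality finishes the proof.

\emph{Part (a).} By symmetry, assume $b_0\le b_1$. If $\Sigma$ is singular, then $G=(Y,\pm Y)$ with $Y\sim N(0,1)$, and the $v_r$ lie on the same line as $G$. On this line, $C+B(b)$ contains $\{Y\ge-b_0\}$ or $\{Y\le b_0\}$, so its probability is at least $\Phi(b_0)$.

Otherwise, apply $\Sigma^{-1/2}$ to all objects. Now $G$ is standard normal and $\sum_rv_rv_r^T=\mathbf I_2$. The box becomes a parallelogram
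\[
B=\{x:|\langle x,u_0\rangle|\le b_0,\ |\langle x,u_1\rangle|\le b_1\}
\]
with linearly independent unit vectors $u_0,u_1$. If $w,w'$ belong to the dual cone $C^*=\{w:\langle w,v_r\rangle\ge0\text{ for all }r\}$, then
\[
\langle w,w'\rangle=\sum_r\langle w,v_r\rangle\langle w',v_r\rangle\ge0 .
\]
So $C^*$ lies in a right-angled sector $Q$, and therefore $C=C^{**}\supseteq Q^*=Q$. After a rotation, $Q=[0,\infty)^2$. It suffices to bound the probability of $F=\R^2\setminus(B+Q)$.

Let $h_j=\max_{x\in B}x_j$ for $j=1,2$. Suppose that $x\in F\cap(-F)$. Then $B$ meets neither $x-Q$ nor $x+Q$. Being connected, it lies in one of the two remaining open quadrants with vertex $x$. As $B=-B$, either $x_1>h_1$ and $x_2<-h_2$, or $x_1<-h_1$ and $x_2>h_2$. Hence
\begin{equation}\label{eq:corner}
\pr\{G\in F\cap(-F)\}\le2\bPhi(h_1)\bPhi(h_2).
\end{equation}

The set $B$ contains the centered disc of radius $b_0$, so $h_1,h_2\ge b_0$. Also $B=[-1,1]y+[-1,1]z$, where $\langle y,u_0\rangle=b_0$, $\langle z,u_1\rangle=b_1$ and $\langle y,u_1\rangle=\langle z,u_0\rangle=0$. Thus $h_j=|y_j|+|z_j|$, and
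\[
h_1^2+h_2^2\ge|y|^2+|z|^2\ge b_0^2+b_1^2 .
\]
We can therefore choose $s_1,s_2\in[b_0^2,b_1^2]$ with $s_j\le h_j^2$ and $s_1+s_2=b_0^2+b_1^2$. The formula
\[
\bPhi(\sqrt s)=\frac1\pi\int_0^{\pi/2}\exp\{-s/(2\sin^2\theta)\}\,d\theta
\]
of \citet{craig} shows that $s\mapsto\bPhi(\sqrt s)$ is decreasing and log-convex. Consequently
\[
\bPhi(h_1)\bPhi(h_2)\le\bPhi(\sqrt{s_1})\bPhi(\sqrt{s_2})\le\bPhi(b_0)\bPhi(b_1).
\]
Finally, $F\cup(-F)$ is disjoint from $B$. \v{S}id\'ak's inequality and \eqref{eq:corner} give
\begin{align*}
2\,\pr(G\in F)&=\pr\{G\in F\cup(-F)\}+\pr\{G\in F\cap(-F)\}\\
&\le1-\{1-2\bPhi(b_0)\}\{1-2\bPhi(b_1)\}+2\bPhi(b_0)\bPhi(b_1)\\
&=2\{1-\Phi(b_0)\Phi(b_1)\}.
\end{align*}
This proves (a). \qed

\subsection*{A.3: Proof of Theorems~\ref{thm:one} and~\ref{thm:many}}

\emph{Upper bounds for $\Gamma>1$.} Take a subsequence along which $\pr(p_\Delta\le u)$ tends to its upper limit. Apply Lemmas~\ref{lem:cone} and~\ref{lem:gauss}, and let $b_k\uparrow a_k$. Since $\Phi(a_k)=1-\alpha_k/2$, this gives both upper bounds. The argument requires only $\liminf\Gamma_I>1$.

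\emph{Lower bound for $\Gamma>1$.} Fix $\varepsilon>0$ and write $B=B(a_0,\dots,a_K)$. Choose an orthogonal matrix $O=(O_{kg})_{k,g=0}^K$ whose row $0$ is strictly positive and which is so close to the identity that $O^TB\subseteq(1+\varepsilon)B$. Form $m$ groups of $n=\lfloor I/m\rfloor$ pairs. In group $g$, give unit~1 the scores $s_{i1k}=O_{kg}$ and unit~2 the scores $0$. Leftover pairs have all scores $0$. Let $p_{i1}=\pi=1/(1+\Gamma)$ for all $i$. This sequence is admissible, and it also satisfies Assumptions 1--3 of \citet{hsw}.

Let $W_g$ be the standardized number of pairs in group $g$ whose first unit is treated. Then $W\to N(0,\mathbf I_m)$ in law and $X=OW$. For $\bp'\in\Lambda_\Gamma$ we have $\mu(\bp')=Ot$, where
\[
t_g=\{n\pi(1-\pi)\}^{-1/2}\sum_{i\in\text{group }g}(p'_{i1}-\pi)\ge0 .
\]
The inequality $x(1-x)\le\min\{1/4,\ \pi(1-\pi)+x-\pi\}$ for $x\ge\pi$ gives
\begin{equation}\label{eq:tau}
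\tau_k^2(\bp')\le\min\Big[\frac1{4\pi(1-\pi)},\ 1+\frac{\max_gt_g}{\{n\pi(1-\pi)\}^{1/2}}\Big].
\end{equation}

We first check that $\Lambda_\Gamma\cap\Delta$ is nonempty with probability tending to one. Put $t_g=W_g+\lambda O_{0g}$ with $\lambda=\max_g|W_g|/O_{0g}$. Then $t\ge0$ and $t=O_p(1)$. So, with probability tending to one, $t$ is realized by a $\bp'\in\Lambda_\Gamma$ that is constant within groups. By orthogonality, $D_k(\bp')=0$ for $k\ge1$.

Now suppose that some $\bp'\in\Lambda_\Gamma$ has $|D_k(\bp')|\le a_k$ for all $k\ge0$. The first bound in \eqref{eq:tau} shows that $|t|$ is at most $|W|$ plus a constant. The second then gives $\tau_k(\bp')\le1+\varepsilon$, outside an event of vanishing probability. Hence $W-t\in(1+\varepsilon)O^TB\subseteq(1+\varepsilon)^2B$, and so $W_g\ge-(1+\varepsilon)^2a_g$ for all $g$. Therefore
\[
\liminf\pr(p_\Delta\le u)\ge1-\prod_{k=0}^K\Phi\{(1+\varepsilon)^2a_k\}.
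\]
Letting $\varepsilon\to0$ proves the lower bounds in both theorems.

\emph{The case $\Gamma=1$.} Here $\Lambda_1=\{\bp\}$, so $\size_1(u)\le u$ for every $K$. For $K=1$, each subsequential limit of $\pr(p_\Delta\le u)$ has the form
\[
\pr(|G_1|\le a_1)-\pr(|G_1|\le a_1,\ |G_0|<a_0),
\]
with $(G_0,G_1)$ standard bivariate normal. By \v{S}id\'ak's inequality this is at most $u(1-\alpha')$. The design above with $O=\mathbf I_2$ attains equality.

\emph{Consequences.} For $\alpha'/2<\alpha\le1/2$, the event $\{p^\dagger\le\alpha\}$ equals $\{p_\Delta\le u\}$, where $u\in(0,1)$ solves $1-(1-u/2)(1-\alpha'/2)=\alpha$. For $\alpha\le\alpha'/2$ the event is empty. This proves Theorem~\ref{thm:one}(i), and part (ii) follows by solving $\size_\Gamma(\alpha)\le\alpha$ for $\alpha'$. The $p$-value in Theorem~\ref{thm:many} is obtained in the same way by inverting the upper bound in \eqref{eq:many}.

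If $\alpha'\le\alpha$, then $\prod_{k\ge1}(1-\alpha_k)\ge1-\alpha$, so that bound is at most $\alpha$ at $u=\alpha$. Finally, the difference of two products of numbers in $[0,1]$ is at most the sum of the absolute differences of their factors, and
\[
0\le1-x/2-\sqrt{1-x}=\frac{x^2/4}{1-x/2+\sqrt{1-x}}\le\frac{x^2}{8\sqrt{1-x}} .
\]
This bounds the gap in \eqref{eq:many}. \qed

\subsection*{A.4: Proof of Theorem~\ref{thm:unif}}

When $\Gamma_I\to1$, the available shifts need not approach a cone, and we need a bound for arbitrary convex sets. In the next two lemmas, $(U,V)$ is standard bivariate normal with correlation $\rho$, and $0<a\le b$ are scalars.

\begin{lemma}\label{lem:reflect}
Let $|\rho|<1$ and $\lambda,y>0$, and put $E=\{(t,s):0<t<\min(\lambda s,y)\}$. Then
\[
\frac{\pr\{(a-U,\,V-b)\in E\}}{\bPhi(b)}\le\frac{\pr\{(U-a,\,b-V)\in E\}}{\bPhi(a)} .
\]
\end{lemma}

\begin{proof}
Let $f$ be the density of $(U,V)$ and $\sigma^2=1-\rho^2$. Define
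\[
f_1(t,s)=\frac{f(a-t,b+s)}{\bPhi(b)},\qquad f_2(t,s)=\frac{f(a+t,b-s)}{\bPhi(a)},\qquad F_j(t)=\int_0^\infty f_j(t,s)\,ds .
\]
We first show that, for every $y>0$,
\begin{equation}\label{eq:strip}
\int_0^yF_1(t)\,dt\le\int_0^yF_2(t)\,dt .
\end{equation}

Suppose that $\rho b\le a$. With $z=(b-\rho a)/\sigma>0$ and $\kappa=\rho/\sigma$,
\[
F_1(t)=\frac{\phi(a-t)\bPhi(\kappa t+z)}{\bPhi(b)},\qquad F_2(t)=\frac{\phi(a+t)\bPhi(\kappa t-z)}{\bPhi(a)} .
\]
The hazard $h=\phi/\bPhi$ satisfies $0<h'<1$ \citep{samp}, and
\[
\{\log(F_1/F_2)\}'(t)=2a-\kappa\{h(\kappa t+z)-h(\kappa t-z)\}.
\]
This is positive if $\kappa\le0$. If $\kappa>0$, it is at least $2a-2\kappa z=2(a-\rho b)/\sigma^2\ge0$. So $F_1-F_2$ changes sign at most once, from negative to positive. With $q=\pr(U>a,V>b)$,
\[
\int_0^\infty F_1=1-q/\bPhi(b)\le1-q/\bPhi(a)=\int_0^\infty F_2 .
\]
These two facts give \eqref{eq:strip}.

Suppose instead that $\rho b>a$, and put $b_*=a/\rho\in(a,b)$. The left side of \eqref{eq:strip} is $\pr(a-y<U<a\mid V>b)$. It does not decrease when $b$ is replaced by $b_*$, because $\pr(a-y<U<a\mid V=v)$ is decreasing for $v\ge b_*$. The right side is $\pr(a<U<a+y,\,V<b)/\bPhi(a)$, which does not increase under this replacement. The previous case applies at $b_*$, so \eqref{eq:strip} holds here too.

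Next, direct calculation gives
\[
\frac{f_1(t,s)}{f_2(t,s)}=\frac{\bPhi(a)}{\bPhi(b)}\exp\Big[\frac{2\{t(a-\rho b)-s(b-\rho a)\}}{\sigma^2}\Big].
\]
Thus $P=\{f_1\ge f_2\}$ is a half-plane that contains the origin and is closed under decreasing $s$. Put $d(t)=\int_{t/\lambda}^\infty(f_1-f_2)(t,s)\,ds$. The lemma asserts that $\int_0^yd\le0$, which is clear if $d\le0$ on $(0,y)$. Otherwise, let $y_*=\sup\{t\in(0,y):d(t)>0\}$. If $d(t)>0$, then $(t,t/\lambda)\in P$. By convexity, $(t,t/\lambda)\in P$ for all $0<t<y_*$. For such $t$ we have $f_1\ge f_2$ on $0<s<t/\lambda$, and so $d(t)\le F_1(t)-F_2(t)$. By \eqref{eq:strip},
\[
\int_0^yd\le\int_0^{y_*}d\le\int_0^{y_*}(F_1-F_2)\le0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:convex}
Let $M\subset\R^2$ be compact and convex with $0\in M$, and let $M'$ be its projection on the second coordinate. For every $\rho\in[-1,1]$,
\[
\pr\{V\in M'+[-b,b],\ (U,V)\notin M+B(a,b)\}\le\max\{2\bPhi(a),\ \bPhi(a)+2\bPhi(b)\}.
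\]
\end{lemma}

\begin{proof}
If $|\rho|=1$, the event implies $|U|>a$, so assume $|\rho|<1$. Let
\[
M_v=\{t:(t,s)\in M\text{ for some }s\text{ with }|s-v|\le b\},
\]
which is a compact interval or empty. The event in the lemma is the union of
\[
E^+=\{M_V\ne\emptyset,\ U-a>\max M_V\}\quad\text{and}\quad E^-=\{M_V\ne\emptyset,\ U+a<\min M_V\}.
\]
If $|V|\le b$, then $0\in M_V$. In that case $E^+$ implies $U>a$, and $E^-$ implies $U<-a$.

To treat $V>b$, let $r=\max M'$ and choose $(y,r)\in M$. If $r=0$, then $M_V$ is empty for $V>b$, and we take the events $L$ and $H$ below to be empty. Let $r>0$. Assume $y\ge0$; the case $y<0$ is its mirror image under $U\mapsto-U$. With $\lambda=y/r$, the set $M$ contains $(\lambda s,s)$ for $0\le s\le r$.

If $V>b$ and $M_V\ne\emptyset$, then $V\le b+r$ and $\lambda(V-b)\in M_V$. So on $\{V>b\}$, the event $E^+$ implies $U>a$, while $E^-$ implies either $U<-a$ or
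\[
L=\{V>b,\ -a\le U<-a+\min(\lambda(V-b),y)\}.
\]
If $V>-b$ and $M_V\ne\emptyset$, then $\min(\lambda(V+b),y)\in M_V$. So the event
\[
H=\{V>-b,\ a<U<a+\min(\lambda(V+b),y)\}
\]
is contained in $\{U>a\}\setminus E^+$. The pairs $(-U,V)$ and $(U,-V)$ have the same law, so Lemma~\ref{lem:reflect} gives $\pr(L)\le\pr(H)\bPhi(b)/\bPhi(a)$. This is trivial if $y=0$.

The same construction for $V<-b$ gives events $\widetilde L$ and $\widetilde H$ satisfying the same inequality. Each of $H$ and $\widetilde H$ lies in $\{U>a\}\setminus E^+$ or in $\{U<-a\}\setminus E^-$. Put $\eta=\max\{\pr(H),\pr(\widetilde H)\}\le\bPhi(a)$. Then
\begin{align*}
\pr(E^+\cup E^-)&\le\pr(E^+,\,U>a)+\pr(E^-,\,U<-a)+\pr(L)+\pr(\widetilde L)\\
&\le2\bPhi(a)-\eta+2\eta\,\bPhi(b)/\bPhi(a).
\end{align*}
The last expression is affine in $\eta$. Evaluating it at $\eta=0$ and $\eta=\bPhi(a)$ proves the lemma.
\end{proof}

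\emph{Upper bound in Theorem~\ref{thm:unif}.} By passing to subsequences, we may assume that either $\liminf\Gamma_I>1$ or $\Gamma_I\to1$. In the first case, Appendix~A.3 gives the smaller bound $(u+\alpha')/2$.

In the second case, all $\bp'\in\Lambda_{\Gamma_I}$ satisfy $\Gamma_I^{-2}\le p'_{ij}/p_{ij}\le\Gamma_I^2$. By \eqref{eq:var} and its converse with $\bp$ and $\bp'$ exchanged, $\tau_k(\bp')\to1$ uniformly in $\bp'$. The set $M_I=\mu(\Lambda_{\Gamma_I})$ is compact and convex and contains $0$. Along a further subsequence, Skorokhod's representation lets us assume that $X\to(U,V)$ almost surely, with $(U,V)$ standard bivariate normal.

Fix $0<\varepsilon<a_0$, and note that $a_0\le a_1$ because $\alpha'\le u$. By \eqref{eq:dev}, outside an event of vanishing probability, $p_\Delta\le u$ implies
\[
V\in M_I'+[-a_1-\varepsilon,\ a_1+\varepsilon]\quad\text{and}\quad(U,V)\notin M_I+B(a_0-\varepsilon,\ a_1-\varepsilon).
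\]
Replacing $a_1+\varepsilon$ by $a_1-\varepsilon$ in the first condition removes two intervals of length $2\varepsilon$, whose total probability is at most $2\varepsilon$. Lemma~\ref{lem:convex} then applies for each $I$. Letting $I\to\infty$ and then $\varepsilon\to0$ gives the bound $\max\{u,\ u/2+\alpha'\}$.

\emph{Lower bound in Theorem~\ref{thm:unif}.} Use pairs, with $\Gamma_I=1+I^{-1/3}$ and $p_{i1}=1/(1+\Gamma_I)$. All second units have scores $0$. Fix $\psi\in[0,\pi/2)$. Give the first units the score vectors $I^{-1/4}(1,0)$ and $I^{-1/4}(0,1)$ in two groups of $\lfloor I^{1/2}\rfloor$ pairs. Give them $I^{-3/5}(\sin\psi,\pm\cos\psi)$ in two groups of $\lfloor I/3\rfloor$ pairs, one group for each sign. The remaining scores are $0$.

The last two groups contribute variance $O(I^{-1/5})$. So the sequence is admissible, and $X$ converges in law to a pair $(U,V)$ of independent standard normal variables. The first two groups can shift the mean by only $O(I^{-1/12})$. The last two can shift it along $(\sin\psi,\pm\cos\psi)$ by any nonnegative amounts up to order $I^{1/15}$. Hence $M_I$ converges on bounded sets to the cone generated by these two vectors. This cone projects onto the whole second axis, so the feasible set is nonempty with probability tending to one. Also $\tau_k\to1$ uniformly.

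For $\psi=0$ the cone is the second axis, and $\pr(p_\Delta\le u)\to\pr(|U|\ge a_0)=u$. For $\psi>0$,
\[
\pr(p_\Delta\le u)\to\pr\{U\le-a_0+(|V|-a_1)_+\tan\psi\}.
\]
As $\psi\uparrow\pi/2$, this tends to $1-(1-u/2)(1-\alpha')=u/2+\alpha'-u\alpha'/2$. The final two assertions of the theorem follow by taking $u=\alpha$. \qed

\end{document}
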